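\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,bbm}
\usepackage{cite}
\usepackage{hyperref}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\hypersetup{colorlinks=true}

\renewcommand{\d}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\Hc}{\mathcal H}
\newcommand{\e}{\mathbf e}
\newcommand{\id}{\mathbbm{1}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

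\title{Bernoulli-Exponential first passage percolation\\ around the diagonal in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the behaviour of the Bernoulli-Exponential first passage percolation around the diagonal in $d+1$ dimensions for every $d\ge2$, with general weights in place of the exponential ones.
In the solvable case $d=1$ the time constant vanishes to third order at the diagonal.
We prove that it vanishes to fourth order for $d\ge3$, and with an extra logarithm in the critical dimension $d=2$.
We find the leading constant and the next two terms, which are of Brunet--Derrida type.
The radius of the percolation cluster of a fixed level is obtained with the same precision.
On the diffusive scale the whole cluster converges to a branching Brownian motion with costs, and the law of its boundary solves a non-local Fisher--KPP equation.
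The proofs use no exact formulas for the model.
\end{abstract}

\section{Introduction}

Barraquand and Corwin~\cite{BC17} defined the Bernoulli-Exponential first passage percolation in the plane.
We study the following version, which allows any dimension and general weights.
Fix $d\ge1$ and $a_0,\dots,a_d>0$, and put $A=a_0+\dots+a_d$, $p_i=a_i/A$ and $p=(p_0,\dots,p_d)$.
Let $F_0,\dots,F_d$ be distribution functions on $(0,\infty)$ with finite moments of all orders such that
\begin{equation}\label{assumption}
F_i(x)=a_ix+\O(x^2)\qquad\mbox{as }x\to0.
\end{equation}
Independently at each vertex $z\in\Z^{d+1}$, one of the edges $z\to z+e_i$, $0\le i\le d$, is declared \emph{free}, the $i$th one with probability $p_i$.
The free edge has weight zero, and the other edges $z\to z+e_j$ have independent weights with distribution $F_j$.
For $d=1$ and exponential $F_i$ this is the model of~\cite{BC17}.

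The passage time $T(z)$ is the minimal weight of a directed path from the origin to $z$.
For a probability vector $q$ the time constant is the almost sure limit
\begin{equation}\label{defmu}
\mu(q)=\lim_{n\to\infty}\frac{T(\lfloor nq\rfloor)}n.
\end{equation}
The free edges form coalescing random walks with velocity $p$, hence $\mu(p)=0$.
We call the direction $p$ the diagonal.
Deviations from it lie in the space $\Hc=\{\theta\in\R^{d+1}:\sum_i\theta_i=0\}$, which we equip with the scalar product $\la\theta,\theta'\ra=\sum_i\theta_i\theta'_i/p_i$ and identify with $\R^d$.
The level of a vertex is $|z|=\sum_iz_i$, and we write $\bar z=z-|z|p\in\Hc$.
For a unit vector $\e\in\Hc$ the height of the percolation cluster in direction $\e$ is
\begin{equation}\label{defH}
H(n,r)=\max\{\la\e,\bar z\ra:|z|=n,\ T(z)\le r\}.
\end{equation}

The planar exponential model is exactly solvable.
Its time constant is explicit and of order $\|\theta\|^3$ at $p+\theta$, and the fluctuations are Tracy--Widom~\cite{BC17}.
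At a fixed level $r$ the height is of order $n^{2/3}$~\cite{BR19}.
Vet\H o~\cite{Vet23} found the limit law of $H(n,sn^{-1/2})/\sqrt n$, which interpolates between the Gaussian and the Tracy--Widom distribution.
Related planar distances built from coalescing walks were studied in~\cite{VV23,DZ24,RVV26}.
These works rely on planarity or on exact formulas, and neither is available for $d\ge2$.

In this paper we find the time constant near the diagonal, the height of the cluster and the limit law on the diffusive scale for all $d\ge2$.
Let $\gamma_n$ be the probability that two independent random walks with step distribution $p$, started from the same vertex, do not meet at the times $1,\dots,n$.
For a large time scale $M$ we set
\begin{equation}\label{defgammaN}
\gamma=\gamma(M)=\begin{cases}\dfrac{4\pi\sqrt{p_0p_1p_2}}{\log M}&\mbox{if }d=2,\\[2mm] \lim_{n\to\infty}\gamma_n&\mbox{if }d\ge3,\end{cases}
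\qquad
N=N(M)=\begin{cases}\log M&\mbox{if }d=2,\\ M^{d/2-1}&\mbox{if }d\ge3.\end{cases}
\end{equation}
Our main result is the following.

\begin{theorem}\label{thm:shape}
Let $d\ge2$.
As $\theta\to0$ in $\Hc$, with $M=\|\theta\|^{-2}$,
\begin{equation}\label{shape}
\mu(p+\theta)=\frac{\|\theta\|^4}{16A\gamma}\left(1+\frac{3\pi^2}{\log^2N}-\big(9\pi^2(d+2)+o(1)\big)\frac{\log\log N}{\log^3N}\right).
\end{equation}
\end{theorem}

Thus $\mu(p+\theta)$ is of order $\|\theta\|^4\log(1/\|\theta\|)$ for $d=2$ and of order $\|\theta\|^4$ for $d\ge3$.
All three terms depend on the weights only through the numbers $a_i$.
The proof also gives the size of the cluster.

\begin{corollary}\label{cor:width}
Let $d\ge2$ and fix $r>0$ and $\e$.
As $n\to\infty$, with $M=\sqrt n$,
\begin{equation}\label{width}
H(n,r)=(16A\gamma r)^{1/4}n^{3/4}\left(1-\frac{3\pi^2}{4\log^2N}+\Big(\frac{9\pi^2(d+2)}4+o(1)\Big)\frac{\log\log N}{\log^3N}\right)
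\end{equation}
where the term $o(1)$ tends to zero in probability.
\end{corollary}

The limit on the diffusive scale is described by the following branching process $\B$.
Each particle moves as a standard Brownian motion in $\R^d$ and carries a constant cost.
With intensity $\frac14\d t\,\d s$, $s>0$, it gives birth at its own position to a particle whose cost is higher by $s$.
We start with one particle of cost zero at the origin.
Position and cost of a particle $u$ are denoted by $X_u$ and $S_u$.

\begin{theorem}\label{thm:fluct}
Let $d\ge2$, $s>0$ and $\beta=4A\gamma(n)n$.
As $n\to\infty$, the finite point process $\{(\bar z/\sqrt n,\beta T(z)):|z|=n,\ \beta T(z)\le s\}$ converges in distribution to $\{(X_u,S_u):S_u\le s\}$ at time $1$.
In particular,
\begin{equation}
\frac1{\sqrt n}H\left(n,\frac s\beta\right)\stackrel\d\Longrightarrow H_s
\end{equation}
where $\P(H_s>h)=w(1,h,s)$ and $w$ is the unique mild solution with values in $[0,1]$ of
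\begin{equation}\label{PDE}
\partial_tw(t,h,s)=\frac12\partial_h^2w(t,h,s)+\frac{1-w(t,h,s)}4\int_0^sw(t,h,r)\,\d r,\qquad w(0,h,s)=\id_{h<0}.
\end{equation}
\end{theorem}

\begin{remark}
A path can switch from its random walk to a neighbouring one at a small cost.
If the walks that separate in this way never met again, then the cluster would be a branching random walk, and this gives the leading term of \eqref{shape}.
But coalescence leaves room for only about $N$ walks in a ball of radius $\sqrt M$.
This number is bounded for $d=1$ and it first diverges for $d=2$, which is why that dimension is critical.
Theorem~\ref{thm:fluct} and the leading term of \eqref{shape} are analogues of results on voter model perturbations~\cite{DZ07,CDP13,DFL16}, from which we take the idea of approximating by a branching process.
\end{remark}

\begin{remark}
Brunet and Derrida~\cite{BD97} predicted that a cutoff at $N$ particles slows down a one-dimensional pulled front by an amount of order $\log^{-2}N$.
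This was proved for branching random walks with selection in~\cite{BG10} and for the noisy Fisher--KPP equation in~\cite{MMQ11}.
The refined prediction of~\cite{BDMM06} replaces $\log N$ by $\log N+3\log\log N$.
It was confirmed in~\cite{Mai16} for branching Brownian motion with selection on the time scale $\log^3N$.
In higher dimensions a smaller correction was expected in~\cite{PL99}, due to transversal averaging.
In \eqref{shape} the second term has the one-dimensional form, and the averaging enters the third term through the length $\log N+(3+\frac32d)\log\log N$.

We use the moment method for branching processes in a strip as in~\cite{BBS13,Mai16}.
Restarting from a single particle and a union bound over the possible starting points of a fast path are ideas of~\cite{BG10}.
We obtain no fluctuation result in a fixed direction $q\ne p$.
\end{remark}

Section~\ref{s:reformulation} turns the problem into a maximization over paths and expands it in the number of non-free edges.
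In Section~\ref{s:asymptotics} we derive Theorem~\ref{thm:shape} from six propositions.
Four of them are proved in Section~\ref{s:lattice}, and the two main ones in Sections~\ref{s:upper} and~\ref{s:lower}.
Corollary~\ref{cor:width} and Theorem~\ref{thm:fluct} are proved in Section~\ref{s:cluster}.

\section{Reformulation of the passage time problem}
\label{s:reformulation}

For $\lambda\in\Hc$ let
\begin{equation}
\Lambda_n(\lambda)=\frac1n\,\E\max_{|z|=n}\big(\la\lambda,\bar z\ra-T(z)\big).
\end{equation}
We use the following general facts from~\cite{GRS16}, valid for weights that are i.i.d.\ over the vertices and have all moments.
The limit \eqref{defmu} exists, $\mu$ is convex and continuous, and $\Lambda_n(\lambda)$ converges to $\Lambda_\infty(\lambda)=\sup_\theta(\la\lambda,\theta\ra-\mu(p+\theta))$.
Hence
\begin{equation}\label{duality}
\mu(p+\theta)=\sup_\lambda\big(\la\lambda,\theta\ra-\Lambda_\infty(\lambda)\big).
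\end{equation}
The \emph{free path} from a vertex follows the free edges.
The increments of $\bar z$ along it have mean zero and identity covariance.
It follows that $\Lambda_n\ge0$ and that $n\Lambda_n$ is non-decreasing in $n$.
Since $\Lambda_n$ is convex and $\Lambda_n(0)=0$, it is also non-decreasing along rays.

From now on $d\ge2$, $M$ is a large integer and
\begin{equation}\label{parameters}\begin{gathered}
L=\log N+\tfrac32(d+2)\log\log N,\qquad\beta=4A\gamma M,\qquad v_\ell=\frac34\Big(1-\frac{\pi^2}{\ell^2}\Big),\\
R=\lceil\log^{5/4}L\rceil,\qquad\eta=1/\lceil e^{\sqrt L}\rceil,\qquad\varepsilon=\eta^{1/10}.
\end{gathered}\end{equation}
The constants $c,C$ and all error terms are uniform in $\e$.
We write $L^{-\infty}$ for a quantity that is eventually smaller than every power of $1/L$.
Note that $e^{C\sqrt R}=L^{o(1)}$, $e^{-cR}=L^{-\infty}$ and $e^{CR^2}=\eta^{-o(1)}$, and that $\eta$ is eventually larger than every negative power of $N$.

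For a path $\Gamma$ from $z$ to $z'$ with weight $T(\Gamma)$ we write $\bar\Gamma=\bar z'-\bar z$.
Its rescaled displacement, its cost and its \emph{potential} are
\begin{equation}
x(\Gamma)=\bar\Gamma/\sqrt M,\qquad s(\Gamma)=\beta T(\Gamma),\qquad V(\Gamma)=\la\e,x(\Gamma)\ra-s(\Gamma).
\end{equation}
A \emph{block} consists of $M$ consecutive steps.
We cut each block in the same way into $1/\eta$ \emph{short blocks} of lengths $\eta M+\O(1)$.
Let $V^*_n$ be the maximal potential of a path of $n$ blocks from the origin, so that
\begin{equation}\label{VLambda}
\E V_n^*=nM\beta\,\Lambda_{nM}\big(\e/(\beta\sqrt M)\big).
\end{equation}

Let $g_n=1/\log(n+2)$ if $d=2$ and $g_n=1$ if $d\ge3$.
Then $\beta\asymp Mg_M$ and $N\asymp M^{d/2-1}/g_M$.
Let $W,W'$ be independent walks as in the definition of $\gamma_n$, let $u_j=\P(W_j=W_j')$ and $G_n=\sum_{j=0}^nu_j$.
The local limit theorem~\cite{LL10} gives $u_j=(4\pi j)^{-d/2}(p_0\cdots p_d)^{-1/2}(1+\O(1/j))$.
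For $d\ge3$ we get $\gamma_n=\gamma+\O(n^{-1/2})$.
For $d=2$ the last exit identity $\sum_{j\le n}u_j\gamma_{n-j}=1$ gives $\gamma_nG_n\le1$, and used at time $n+k$ with $k=\lceil n\log n\rceil$ it gives $\gamma_nG_k\ge1-C/\log n$.
Hence $\gamma_n=\gamma(n)(1+\O(\log\log n/\log n))$ for $d=2$.
In both cases
\begin{equation}\label{gammasum}
\gamma_n\asymp g_n\asymp1/G_n,\qquad\sum_{j=1}^m\gamma_j=m\gamma\,(1+\O(\eta))\quad\mbox{for }m=\eta M+\O(1).
\end{equation}

A step along a non-free edge is a \emph{jump}.
A path with $k$ jumps consists of an initial free stretch, possibly empty, and of $k$ further stretches, each made of a jump and the free steps that follow it.
The path is \emph{irreducible} if none of these $k$ stretches meets again the free path issued from its first vertex.
If such a meeting occurs, then following the free path instead removes a jump and lowers the weight.
So any two connected vertices are joined by an irreducible optimal path.
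Let $\mathcal P_n^k$ be the set of irreducible paths from the origin with $n$ steps and $k$ jumps.

\begin{lemma}\label{lem:expansion}
For every $c_1$ there is a $C$ such that for all $n\ge1$, $k\ge0$, $\beta'\ge1$ and $z$,
\begin{align}
\E\sum_{\Gamma\in\mathcal P_n^k}e^{c_1\|\bar\Gamma\|/\sqrt n-\beta'T(\Gamma)}&\le C(Cng_n/\beta')^k,\label{expansion1}\\
\E\sum_{\Gamma\in\mathcal P_n^k}e^{-\beta'T(\Gamma)}\id_{\Gamma\text{ ends at }z}&\le Cn^{-d/2}(Cng_n/\beta')^k.\label{expansion2}
\end{align}
\end{lemma}

\begin{proof}
Given the lengths of the stretches, the expectation factorizes over them because they use disjoint levels.
A jump along $e_i$ at a vertex with free edge $e_j$ has weight $p_j\int e^{-\beta'x}\d F_i(x)=Ap_ip_j\beta'^{-1}(1+\O(1/\beta'))$ by \eqref{assumption}.
Afterwards the path and the free path it left are independent walks until they meet.
So a stretch of length $m$ that begins with a jump, tested by a function $f\ge0$ of its displacement, contributes
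\begin{equation}\label{stretch}
\frac A{\beta'}\big(1+\O(1/\beta')\big)\,\E\big[f(W_m);\,W_j\ne W_j'\mbox{ for }1\le j\le m\big].
\end{equation}
For $f(z)=e^{c_1\|\bar z\|/\sqrt n}$ we keep the non-intersection condition only for $j\le\sqrt m$.
These steps change $f$ by a bounded factor, so the expectation is at most $C\gamma_{\lfloor\sqrt m\rfloor}\le Cg_m$.
As $\sum_{m\le n}g_m\le Cng_n$, this proves \eqref{expansion1}.
If $f$ is the indicator of a point, then we keep the condition for $j\le m/2$ and get the bound $Cg_mm^{-d/2}$.
We use this for the longest stretch, whose length is at least $n/(k+1)$, and obtain \eqref{expansion2}.
\end{proof}

The \emph{cluster} of a vertex is the set of vertices reached from it by a path of cost at most $R+1$.
The next lemma allows us to embed branching processes into the lattice.

\begin{lemma}\label{lem:glue}
Let $z_1,\dots,z_k$ be vertices on the same level, let $\mathcal E_0,\dots,\mathcal E_k$ be independent environments, and let $\C^i$ be the cluster of $z_i$ in $\mathcal E_i$.
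At each vertex use the weights of $\mathcal E_i$ with the smallest $i\ge1$ for which the vertex is in $\C^i$, and those of $\mathcal E_0$ if there is no such $i$.
The resulting environment has the original law.
\end{lemma}

\begin{proof}
The indices used on a level are determined by the lower levels of the $\mathcal E_i$, and these are independent of the weights on the level itself.
\end{proof}

\section{Asymptotic analysis}
\label{s:asymptotics}

Here we state the estimates behind Theorem~\ref{thm:shape} and deduce the theorem from them.
A path is \emph{admissible} if it is irreducible within each short block.
Let $\nu$ be the intensity measure of $(x(\Gamma),s(\Gamma))$ where $\Gamma$ runs over the admissible paths of one block from the origin.
For admissible paths of $n$ blocks the sequence of block increments has intensity $\nu^{\otimes n}$.
Let $\nu_\infty$ be the intensity measure of $(X_u,S_u)$ in $\B$ at time $1$.

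\begin{proposition}\label{prop:Laplace}
Uniformly for complex $\lambda$ and $\kappa$ with $\|\lambda\|\le3$, $|\kappa|\le3$ and $\Re\kappa\ge1/3$,
\begin{equation}\label{Laplace}
\int e^{\la\lambda,x\ra-\kappa s}\,\d\nu=\exp\Big(\frac{\la\lambda,\lambda\ra}2+\frac1{4\kappa}\Big)+\O(\eta^{1/2})
\end{equation}
where the scalar product is extended bilinearly.
For $\nu_\infty$ this holds without error term whenever $\Re\kappa>0$.
\end{proposition}

The next two statements express the role of $N$.
It bounds the number of competitive paths in a ball of radius $\sqrt M$, and two clusters at distance $\sqrt M$ meet with probability at most about $1/N$.

\begin{proposition}\label{prop:density}
If $\Gamma$ runs over all paths of one block which end at a given vertex, then
\begin{equation}
\E\max_\Gamma e^{2\|x(\Gamma)\|-s(\Gamma)}\le CNM^{-d/2}.
\end{equation}
\end{proposition}

Let $\C_n$ be the part of the cluster of the origin on level $n$.
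For $|z|=0$ let $\chi(z)$ be the probability that the clusters of $0$ and $z$, taken in independent environments, have a common vertex on the levels $0,\dots,M$.

\begin{proposition}\label{prop:cluster}
We have $\E|\C_M|\le L^{o(1)}$ and
\begin{equation}\label{clusterbounds}
\max_z\P(z\in\C_M)\le L^{o(1)}M^{-d/2},\qquad\sum_z\chi(z)e^{\|z\|/\sqrt M}\le L^{o(1)}\frac{M^{d/2}}N.
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:coupling}
For every integer $1\le n\le R$ there is a coupling of the environment with $\B$ and an event $\mathcal G$ with $\P(\mathcal G^c)\le\varepsilon$ on which the following holds.
To the particles $u$ at time $n$ whose ancestral cost increments are all at most $R$, distinct vertices $z_u$ on level $nM$ are assigned with
\begin{equation}\label{coupling}
\|\bar z_u/\sqrt M-X_u\|\le\varepsilon,\qquad\beta T(z_u)\le S_u+\varepsilon.
\end{equation}
Moreover, $\E\big[\id_{\mathcal G}\sum_{u\ne w}\chi(z_u-z_w)\big]\le\varepsilon$.
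\end{proposition}

The two main estimates are an upper and a lower bound on the maximal potential.

\begin{proposition}\label{prop:upper}
For all $n\ge1$ we have $\E\exp\big(\frac14(V_n^*-v_Ln-L)\big)\le C\exp(CnL^{-3})$.
\end{proposition}

\begin{proposition}\label{prop:lower}
Fix $\alpha>0$, and let $\ell=L-(9+\frac32d)\alpha\log L$ and $t_0=\lceil L^3\sqrt{\log L}\rceil$.
For every integer $t\in[t_0,3t_0]$, with probability at least $1-L^{-\alpha+o(1)}$ there is an $n\in[t,3t]$ such that
\begin{equation}\label{lower}
V_n^*\ge v_\ell n-4R.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Fix a small $\alpha>0$.
Let $\tau$ be the first $n\in[t_0,3t_0]$ at which \eqref{lower} holds with this $\alpha$.
If there is none, let $\tau$ be the first $n\in[3t_0,9t_0]$ at which it holds with $\alpha$ replaced by $5$.
If there is again none, let $\tau=9t_0$.
Then $\tau$ is a stopping time, and the last two cases have probabilities at most $L^{-\alpha/2}$ and $L^{-4}$.
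In the last case we bound $V_\tau^*$ from below by the potential of the free path, whose second moment is $9t_0$.
Since $v_L-v_\ell\le C\alpha L^{-3}\log L$, the Cauchy--Schwarz inequality gives
\[
\E[V^*_\tau-v_L\tau]\ge-4R-Ct_0(\alpha+L^{-\alpha/2})L^{-3}\log L-Ct_0L^{-4}-CL^{-2}t_0^{1/2}.
\]
As $R=o(t_0L^{-3}\log L)$ and $\tau\ge t_0$, we obtain $\E V_\tau^*\ge v'\E\tau$ with $v'=v_L-C\alpha L^{-3}\log L$ for large $M$.
We restart from the endpoint of a maximizing path and repeat until the time exceeds $n-9t_0$, and then we follow the free path up to time $n$.
The cycles are i.i.d., so Wald's identity yields $\E V_n^*\ge v'(n-9t_0)$.
On the other hand, Proposition~\ref{prop:upper} and Jensen's inequality give $\E V_n^*\le(v_L+CL^{-3})n+CL$.
As $\alpha$ is arbitrary, \eqref{VLambda} shows that
\begin{equation}\label{Lambdaasymp}
\Lambda_n\Big(\frac{\e}{\beta\sqrt M}\Big)=\frac{v_L+o(L^{-3}\log L)}{M\beta}\qquad\mbox{uniformly for }L^8M\le n\le\infty.
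\end{equation}
By the monotonicity of $\Lambda_n$ along rays and of $n\Lambda_n$ in $n$, here $M$ need not be an integer and $n$ need not be a multiple of $M$.

Let $\theta=\e_0/\sqrt{M_0}$ with a unit vector $\e_0$, and let $M=M_0/q^2$ with $q\in[1/2,2]$.
On this range $\gamma$ changes by a factor $1+\O(1/N)$ and $L$ changes by $\O(1)$.
For $\lambda=\e/(\beta\sqrt M)$ we get from \eqref{Lambdaasymp} that
\[
\la\lambda,\theta\ra-\Lambda_\infty(\lambda)=\frac{\|\theta\|^4}{4A\gamma}\big(q^3\la\e,\e_0\ra-v_Lq^4+o(L^{-3}\log L)\big)
\]
with $\gamma$ and $L$ evaluated at $M_0$.
The maximum of $q^3-v_Lq^4$ is $\frac14(1-\pi^2/L^2)^{-3}$, and the values at $q=1/2$ and $q=2$ are smaller by at least a constant.
So the concave function on the left attains its maximum over this annulus at an interior point, which is then a global maximum.
By \eqref{duality},
\[
\mu(p+\theta)=\frac{\|\theta\|^4}{16A\gamma}\Big(1+\frac{3\pi^2}{L^2}+o(L^{-3}\log L)\Big).
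\]
Inserting the definition of $L$ gives \eqref{shape}.
\end{proof}

\section{Proofs of the lattice estimates}
\label{s:lattice}

\begin{proof}[Proof of Proposition~\ref{prop:Laplace}]
The formula for $\nu_\infty$ is the first moment formula for $\B$.
The transform of $\nu$ is a product over the short blocks.
In a short block of length $m$ the free path contributes $1+\frac m{2M}\la\lambda,\lambda\ra+\O(\eta^{3/2})$.
Since $mg_m/\beta\le C\eta$, paths with two or more jumps contribute $\O(\eta^2)$ by \eqref{expansion1}.
For paths with one jump we use $|e^{\la\lambda,x(\Gamma)\ra}-1|\le C\sqrt\eta\,e^{\|\bar\Gamma\|/\sqrt m}$ and \eqref{expansion1} to set $\lambda=0$ at the price of an error $\O(\eta^{3/2})$.
We have $\int e^{-\kappa\beta x}\d F_i(x)=a_i/(\kappa\beta)+\O(\beta^{-2})$ also for complex $\kappa$.
So by \eqref{stretch} and \eqref{gammasum} these paths contribute
\[
\frac A{\kappa\beta}\sum_{j=1}^m\gamma_j+\O(\eta^{3/2})=\frac m{4\kappa M}+\O(\eta^{3/2}).
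\]
Multiplying the $1/\eta$ factors proves \eqref{Laplace}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:density}]
Let $\varrho_n$ be the probability that a given vertex is the endpoint of a free path of $n$ steps.
We first show by the pairing argument of~\cite{BG80} that
\begin{equation}\label{coaldensity}
\varrho_n\le\frac C{ng_n}.
\end{equation}
Start free paths from all vertices of level $0$.
Tile level $n$ by lattice cubes of $r^d$ vertices where $r=\lceil(2/\varrho_n)^{1/d}\rceil$, and in each cube form as many disjoint pairs of occupied vertices as possible.
The expected number of pairs per cube is at least $(r^d\varrho_n-1)/2\ge r^d\varrho_n/4$.
For a large constant $C_1$, two independent walks from the same cube meet on average at least $cr^{2-d}$ times in $C_1r^2$ steps by the local limit theorem.
Dividing by $G_{C_1r^2}$, each pair merges with probability at least $cr^{2-d}g_{r^2}$.
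Thus $\varrho_{n+C_1r^2}\le(1-cr^{2-d}g_{r^2})\varrho_n$.
So the density falls from $\varrho$ to $\varrho/2$ within $C/(\varrho g_{1/\varrho})$ steps, and summing over dyadic $\varrho$ gives \eqref{coaldensity}.

Now let $\rho_m=\E\max_\Gamma\exp(2\|\bar\Gamma\|/\sqrt m-s(\Gamma))$ over the paths of $m$ steps ending at a given vertex.
Let $2\le m\le c_2M$ with a small constant $c_2$.
We split such a path into parts $\Gamma_1$ and $\Gamma_2$ of lengths $m_1=\lfloor m/2\rfloor$ and $m_2=m-m_1$, and we may assume that $\Gamma_2$ is irreducible.
The paths for which $\Gamma_2$ has a jump contribute at most $C\rho_{m_1}mg_m/\beta$.
This follows by summing over the first vertex of $\Gamma_2$ and using independence, translation invariance and \eqref{expansion1}.
If $\Gamma_2$ is free, then we put $y=2(\|\bar\Gamma_1\|+\|\bar\Gamma_2\|)/\sqrt m$ and use
\[
e^{y-s}\le K+K^{1-\sqrt2}e^{\sqrt2y-s}\qquad\mbox{for }s\ge0,\ K\ge1.
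\]
The first term is present only if the final vertex is the endpoint of a free path of $m_2$ steps.
The second term contributes at most $CK^{1-\sqrt2}\rho_{m_1}$ by summing as before, because $\sqrt{2/m}\le1/\sqrt{m_1}$.
Hence
\[
\rho_m\le K\varrho_{m_2}+C\big(K^{1-\sqrt2}+mg_m/\beta\big)\rho_{m_1}\le K\varrho_{m_2}+\tfrac18\rho_{m_1}
\]
if $K$ is large and $c_2$ is small.
Since $\rho_1\le C$ and $mg_m\le3m_1g_{m_1}$, induction and \eqref{coaldensity} give $\rho_m\le C/(mg_m)$ for $m\le c_2M$.
Finally we cut a block into boundedly many pieces with lengths in $[c_2M/4,c_2M]$.
We use the last bound for the first piece and \eqref{expansion1} for the others.
This gives the bound $C/(Mg_M)\le CNM^{-d/2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cluster}]
We have $\id_{s\le R+1}\le e^{2\sqrt R}e^{-s/\sqrt R}$.
Cut $n\le2M$ steps into at most $C\sqrt R$ pieces of length at most $cM/\sqrt R$.
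If $c$ is small, then for each piece the bounds of Lemma~\ref{lem:expansion} with $\beta'=\beta/\sqrt R$ form a geometric series in $k$ with ratio at most $1/2$.
Therefore
\begin{equation}\label{clustermoment}
\E\sum_{z\in\C_n}e^{\|\bar z\|/\sqrt M}\le e^{C\sqrt R}\qquad\mbox{for }n\le2M.
\end{equation}
For $n=M$ we use \eqref{expansion2} in one piece of length of order $M/\sqrt R$ and get the first bound in \eqref{clusterbounds}.

Suppose that two independent clusters have a common vertex up to level $M$, and take a lowest one.
The free paths from it in the two environments are independent walks contained in the clusters, and they meet on average $G_M$ times in the next $M$ steps.
Hence
\[
\chi(z)\le\frac1{G_M}\sum_{n\le2M}\sum_{z'}\P(z'\in\C_n)\,\P(z'-z\in\C_n).
\]
By \eqref{clustermoment} the weighted sum over $z$ is at most $e^{C\sqrt R}Mg_M\le L^{o(1)}M^{d/2}/N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coupling}]
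We write the weight of a non-free edge in direction $e_i$ as $F_i^{-1}(Q)$ with $Q$ uniform on $[0,1]$.
We call $\beta Q/a_i$ its nominal cost, and we call the edge cheap if this is at most $R$.
For a cheap edge the nominal and the true cost differ by $\O(R^2/\beta)$ by \eqref{assumption}.

Consider a short block of length $m$.
A \emph{branch} is a path in $\mathcal P_m^1$ whose jump is cheap and whose last stretch is longer than $\eta m$.
Let $\mathcal N$ be the number of branches.
As in \eqref{stretch}, and by \eqref{gammasum},
\[
\E\mathcal N=\frac{AR}\beta\sum_{\eta m<j\le m}\gamma_j=\frac{Rm}{4M}(1+\O(\eta)).
\]
For two branches leaving the free path at different times, we require the earlier one to avoid the free path only until the later one leaves.
This gives $\E\mathcal N(\mathcal N-1)\le C(Rmg_m/\beta)^2+Cm(R/\beta)^2\le C\eta^2R^2$.
Given $\mathcal N=1$, the nominal cost of the branch is uniform on $[0,R]$.

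We define a branching random walk on the lattice in which every particle uses its own environment for one short block.
It has one child at the end of its free path, and a second child at the end of the branch if $\mathcal N=1$.
We compare one such step with $\B$ run for time $m/M$, keeping only the births with increment at most $R$.
By the above, the numbers of children and their nominal costs can be made to agree outside an event of probability $C\eta^2R^2$.

It remains to couple the displacements.
The rescaled displacement $X$ of the free path has $L^4$ norm at most $C\sqrt\eta$.
By H\"older's inequality, conditioning on $\mathcal N=0$ changes its law by at most $C\sqrt\eta(\eta R)^{3/4}$ in the Wasserstein distance $W_1$.
The law of $X$ is within $C\log m/\sqrt M$ of the Gaussian one by the central limit theorem for bounded vectors in Wasserstein distance~\cite{Zha18}.
On the event of two children we bound all displacements by their norms, using H\"older's inequality for $X$ and \eqref{expansion1} with $\beta'=\beta/R$ for the branch.
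In total, the expected sum of the displacement errors in one step is at most $C\eta^{5/4}R$.

We use independent copies of this coupling for all particles and all short blocks up to time $n$.
The expected population is at most $e^{CR^2}$, and there are at most $R/\eta$ short blocks.
By Markov's inequality, outside an event of probability $\varepsilon/2$ the two trees agree and the errors in position and in cost add up to at most $\varepsilon$.
The births of $\B$ with larger increments are added independently.

The expected number of branches whose endpoint differs from that of the free path by a given $z$ is at most $CR\beta^{-1}\sum_{\eta m<j\le m}g_jj^{-d/2}\le C(\eta m)^{-d/2}$, as in the proof of \eqref{expansion2}.
The later displacements of the two families are independent of this difference.
We decompose pairs of particles according to their last common ancestor.
At the end of any short block, the expected number of pairs with a given difference is then at most $e^{CR^2}\eta^{-1-d}M^{-d/2}$.
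By \eqref{clusterbounds}, the expected sum of $\chi(z_u-z_w)$ over all pairs and all these times is at most $e^{CR^2}\eta^{-2-d}/N\le\eta$.

In each short block we glue the environments of the particles by Lemma~\ref{lem:glue}.
Outside an event of probability $\eta$, the clusters in each short block are disjoint and the final vertices are distinct, since $\chi(0)=1$.
Then all free paths and branches are present in the glued environment, which proves \eqref{coupling}.
\end{proof}

\section{Upper bound on the potential}
\label{s:upper}

We start with a test function which is also used in Section~\ref{s:lower}.
For a strip $[0,\ell]$ let
\begin{equation}
\delta(y)=1+\min(y,\ell-y),\qquad\Phi(y)=e^y\delta(y).
\end{equation}

\begin{lemma}\label{lem:test}
Let $L/2\le\ell\le L$, let $v=3/4-b$ with $|b|\le L^{-3/2}$, and write $Y=\la\e,x\ra-s-v$.
For $\|\zeta\|\le L^{-3/2}$ there is a function $\phi_\zeta$ with $\phi_\zeta\asymp\Phi$ on $[0,\ell]$, with $\phi_\zeta(y)=\phi_\zeta(0)e^{2y}$ for $y<0$ and $\phi_\zeta(y)=\phi_\zeta(\ell)e^{(y-\ell)/2}$ for $y>\ell$, such that for $y\in[0,\ell]$
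\begin{equation}\label{super}
\int e^{\la\zeta,x-\e\ra}\phi_\zeta(y+Y)\,\d\nu\le e^\rho\phi_\zeta(y)-ce^\ell\id_{y=\ell},\qquad\rho=b-\frac{3\pi^2}{4\ell^2}+\frac{C_0}{L^3}.
\end{equation}
The constants do not depend on $\ell$, $b$ and $\zeta$, and the same holds for $\nu_\infty$.
\end{lemma}

\begin{proof}
Let $e^{\Psi(\kappa)}=\int e^{\kappa Y+\la\zeta,x-\e\ra}\d\nu$ and $\zeta_1=\la\zeta,\e\ra$.
By Proposition~\ref{prop:Laplace},
\[
\Psi(\kappa)=\frac{\kappa^2}2+\frac1{4\kappa}-v\kappa+(\kappa-1)\zeta_1+\frac{\|\zeta\|^2}2+L^{-\infty},
\]
so that for $|w|\le C/L$
\begin{equation}\label{PsiTaylor}
\Psi(1+w)=b(1+w)+\zeta_1w+\tfrac34w^2-\tfrac14w^3+\tfrac12\|\zeta\|^2+\O(L^{-4}).
\end{equation}
Let $a$ be a large constant, $\omega=\pi/(\ell+2a)$ and $\sigma=1-\frac23(b+\zeta_1+\omega^2/4)=1+\O(L^{-3/2})$.
Then \eqref{PsiTaylor} gives
\[
\Re\Psi(\sigma+i\omega)=b-\frac{3\pi^2}{4\ell^2}+\O(L^{-3}),\qquad\Im\Psi(\sigma+i\omega)=\O(L^{-4}).
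\]
For $y\in\R$ let
\[
h(y)=e^{\sigma y}\psi(y),\qquad\psi(y)=\frac{\sin(\omega(y+a))}\omega-E(y),\qquad E(y)=e^{-y/4}+e^{-(\ell-y)/4}.
\]
On $[0,\ell]$ we have $\psi\ge a/2$ and $h\asymp\Phi$.
We define $\phi_\zeta=h$ there and extend it as in the statement.

Since $h$ is a sum of exponentials, its integral can be computed.
The imaginary part of $\Psi(\sigma+i\omega)$ causes an error $\O(L^{-3})e^{\sigma y}$ which is absorbed in $C_0$.
The numbers $\Psi(\sigma-1/4)$ and $\Psi(\sigma+1/4)$ converge to $5/96$ and $7/160$.
Hence for $y\in[0,\ell]$ and large $M$
\begin{equation}\label{hsuper}
\int e^{\la\zeta,x-\e\ra}h(y+Y)\,\d\nu\le e^\rho h(y)-\tfrac1{50}e^{\sigma y}E(y).
\end{equation}

Next we replace $h$ by $\phi_\zeta$ outside the strip.
At a point $y'$ at distance $r$ from $[0,\ell]$,
\[
e^{-\sigma y'}(\phi_\zeta-h)(y')\le-\psi(0)(1-e^{-r/3})+r+e^{r/4}-1
\]
because the sine term is $1$-Lipschitz and $\psi$ is symmetric around $\ell/2$.
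The right-hand side is at most $5e^{r/4}$.
For any given $r_0$ it is non-positive on $[0,r_0]$ if $a$ is large enough.
Therefore for all $y'\in\R$
\[
(\phi_\zeta-h)(y')\le5e^{-r_0/4}e^{\sigma y'}\big(e^{-y'/2}+e^{-(\ell-y')/2}\big).
\]
As $\Psi(\sigma\pm1/2)$ is bounded, the replacement adds at most $Ce^{-r_0/4}e^{\sigma y}E(y)$ to \eqref{hsuper}, with $C$ independent of $a$ and $r_0$.
We choose $r_0$ so that $Ce^{-r_0/4}\le1/100$, and then we choose $a$.
Since $e^{\sigma\ell}E(\ell)\ge ce^\ell$, this proves \eqref{super}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
We use Lemma~\ref{lem:test} with $\ell=L$ and $v=v_L+C_0L^{-3}$, so that $\rho=0$.
Consider an admissible path of $n$ blocks whose $k$th block has increment $Y_k$.
We define its height by $y_0=0$ and by letting $y_k$ be the point of $[0,L]$ closest to $y_{k-1}+Y_k$.
Let $U$ and $D$ be the total amounts by which $y_{k-1}+Y_k$ exceeded $L$ and fell below $0$.
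Then
\begin{equation}\label{VUD}
V-vn=y_n+U-D\le L+U-D.
\end{equation}
The extension of $\phi_\zeta$ was chosen so that $\phi_\zeta(y_{k-1}+Y_k)$ equals $\phi_\zeta(y_k)$ times the factor by which $e^{U/2-2D}$ changes in block $k$.
We show that $D$ pays for the spatial movement of the path, and that $U$ can only be large if the path moves a lot.

\emph{Spatial movement.}
Let $\xi(k)$ be the rescaled displacement after $k$ blocks minus $k\e$.
Let $B\ge8$ be a large constant.
Put $\sigma_0=0$, and let $\sigma_{i+1}$ be the first $k>\sigma_i$ with $\|\xi(k)-\xi(\sigma_i)\|_\infty>BL^{3/2}$.
Define
\[
\mathcal V=L^{-3/2}\sum_{i:\,\sigma_{i+1}\le n}\|\xi(\sigma_{i+1})-\xi(\sigma_i)\|_\infty,\qquad\mathcal Y=\sum_\Gamma e^{\mathcal V/2-2D}
\]
where the last sum is over admissible paths from the origin.
If $\|\xi\|_\infty>BL^{3/2}$, then $\exp(\frac12L^{-3/2}\|\xi\|_\infty)\le e^{-B/2}\sum_\zeta e^{\la\zeta,\xi\ra}$ with $\zeta$ running over the $2d$ signed coordinate vectors of length $L^{-3/2}$.
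We iterate \eqref{super} from $\sigma_i$ to $\sigma_{i+1}$ for these $\zeta$ and use $\phi_\zeta\asymp\phi_0$.
This shows that each completed segment multiplies the expected sum of $e^{\mathcal V/2-2D}\phi_0(y)$ by at most $Ce^{-B/2}$, which is at most $1/2$ by the choice of $B$.
The last, incomplete segment gives a factor at most $1$ by \eqref{super} with $\zeta=0$.
Summing over the number of segments and using $\phi_0\ge c$ on $[0,L]$ yields
\begin{equation}\label{Ybound}
\E\mathcal Y\le C.
\end{equation}

\emph{Crossings of the strip.}
For a vertex $z$ on level $kM$ let $\hat y(z)$ be the maximum of $Y$ over all paths of one block ending at $z$.
For an admissible path from $z$ to level $k'M$ with $k'\ge k$, we run the height recursion with $\hat y(z)$ in place of $y_{k-1}+Y_k$.
Let $\mathcal F(z,k')$ be the sum of $e^{U/2}$ over those paths for which $y_k,\dots,y_{k'}$ are positive and $y_{k'}=L$.
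It depends only on the blocks $k,\dots,k'$.
Summing \eqref{super} with $\zeta=0$ over time, we get
\[
ce^L\sum_{k'\ge k}\E[\mathcal F(z,k')\,|\,\hat y(z)]\le\phi_0(\hat y(z))\le Ce^{2\hat y(z)}.
\]
By Proposition~\ref{prop:density} and $e^L\asymp NL^{3+3d/2}$ this gives
\begin{equation}\label{Fbound}
\sum_{k'\ge k}\E\mathcal F(z,k')\le CNM^{-d/2}e^{-L}\le CM^{-d/2}L^{-3-3d/2}.
\end{equation}
Let
\[
\mathcal Z=\sum_{j\ge0}\ \sum_{1\le k_1\le k_1'<k_2\le\dots\le k_j'\le n}\ \sum_{z_1,\dots,z_j}\ \prod_{i=1}^j\exp\Big(2-\frac{\|\xi_i-\xi_{i-1}\|_\infty}{BL^{3/2}}\Big)\mathcal F(z_i,k_i')
\]
where $z_i$ is on level $k_iM$, $\xi_i=\bar z_i/\sqrt M-k_i\e$ and $\xi_0=0$.
The factors in each product are independent.
The sum of the exponential factor over $z_i$ is at most $CM^{d/2}L^{3d/2}$.
So by \eqref{Fbound},
\begin{equation}\label{Zbound}
\E\mathcal Z\le\sum_j\binom nj(CL^{-3})^j\le e^{CnL^{-3}}.
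\end{equation}

\emph{Conclusion.}
Take an admissible path which attains $V_n^*$.
Consider the maximal time intervals on which its height is positive and which contain a visit to $L$.
Let $k_i$ be the first time of the $i$th such interval, let $k_i'$ be its last visit to $L$, and let $z_i$ be the vertex of the path at time $k_i$.
All of $U$ is collected in the intervals $[k_i,k_i']$, and $y_{k_i-1}+Y_{k_i}=Y_{k_i}\le\hat y(z_i)$.
As long as the height stays positive, both the height and $U$ are non-decreasing functions of the starting value.
Hence $\prod_i\mathcal F(z_i,k_i')\ge e^{U/2}$.
Each $\xi_i$ is within distance $BL^{3/2}$ of the latest point $\xi(\sigma_{i'})$, so $\sum_{i\le j}\|\xi_i-\xi_{i-1}\|_\infty\le L^{3/2}(\mathcal V+2Bj)$.
This shows that $\mathcal Z\ge e^{U/2-\mathcal V/B}$.
Since also $\mathcal Y\ge e^{\mathcal V/2-2D}$ and $B\ge8$, we get from \eqref{VUD} that
\[
\exp\big(\tfrac14(V_n^*-vn-L)\big)\le\mathcal Z^{1/2}\mathcal Y^{1/8}.
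\]
The Cauchy--Schwarz inequality, \eqref{Ybound} and \eqref{Zbound} finish the proof.
\end{proof}

\section{Lower bound on the potential}
\label{s:lower}

In this section $\alpha$, $\ell$ and $t$ are as in Proposition~\ref{prop:lower}, and constants may depend on $\alpha$.
We put $v=v_\ell$, $b=3/4-v$ and $J=\lceil L^\alpha\rceil$.

We use the following branching random walk in the strip.
A particle with position $X$ and height $y$ runs its own copy of $\B$ for one unit of time.
Each particle $u$ of that copy becomes a child with position $X+X_u$ and height $y+Y_u$ where $Y_u=\la\e,X_u\ra-S_u-v$.
Children with height outside $[0,\ell]$ are discarded.
Let $P_n(y,\cdot)$ be the intensity measure of height and displacement in generation $n$ started from one particle at height $y$.
Since $\delta(y+Y)\le\delta(y)(1+|Y|)$, we have
\begin{equation}\label{Xi}
\sum_{\text{children}}\Phi(y+Y_u)\le C\,\Xi\,\Phi(y),\qquad\Xi=\sum_u\big(e^{Y_u/2}+e^{3Y_u/2}\big).
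\end{equation}
All moments of $\Xi$ are bounded in $M$.
Indeed, let $m_k(r)$ be the $k$th moment of $\sum_ue^{\kappa(\la\e,X_u\ra-S_u)}$ at time $r$, where $\kappa>0$ and only births with increment at most $K$ are kept.
Then $m_0=1$ and
\[
m_k'=\frac{k^2\kappa^2}2m_k+\frac14\sum_{j=1}^k\binom kjm_jm_{k-j}\int_0^Ke^{-j\kappa s}\,\d s,
\]
so $m_k(1)$ is bounded uniformly in $K$ by induction on $k$.

\begin{lemma}\label{lem:strip}
Let $0\le n\le2t$, $y,y'\in[0,\ell]$, $I=[y',y'+1]$, and let $Q\subset\R^d$ be a unit cube.
Then
\begin{gather}
P_n\Phi(y)\le L^{o(1)}\Phi(y),\qquad P_{2t}\Phi(\ell-1)\ge ce^\ell,\label{stripa}\\
P_n(y,I\times\R^d)\le L^{o(1)}e^{y-y'}\delta(y)\delta(y')\,(1+\min(n,L^2))^{-3/2},\label{stripb}\\
P_n(y,I\times Q)\le L^{o(1)}e^{y-y'}\delta(y)\delta(y')\,L^{-3}n^{-d/2}\qquad\mbox{if }n\ge L^2,\label{stripc}\\
P_n(y,I\times\R^d)\le L^{-\infty}e^{y-y'}\qquad\mbox{if }n\le L^2/R\mbox{ and }y-y'\ge\ell/2.\label{stripd}
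\end{gather}
\end{lemma}

\begin{proof}
The first bound in \eqref{stripa} follows from Lemma~\ref{lem:test}, because $\rho t=\O(\sqrt{\log L})$.
For the second one let $\omega=\pi/\ell$ and consider $\Psi$ for $\nu_\infty$ with $\zeta=0$.
By \eqref{PsiTaylor} there is a $\sigma=1+\O(L^{-2})$ for which $r=\Psi(\sigma+i\omega)$ is real, and $r=\O(L^{-4})$.
The function $h(y)=e^{\sigma y}\sin(\omega y)/\omega$ is an eigenfunction of the walk without killing with eigenvalue $e^r$.
Outside the strip it is positive only at distance at least $\ell$ from it.
Hence $P_1h(y)\ge e^rh(y)-CLe^{-\ell/4}e^y$ on $[0,\ell]$.
We iterate this and bound the errors by the first part of \eqref{stripa}, which gives $P_{2t}h(\ell-1)\ge h(\ell-1)/2\ge ce^\ell$.
Since $h\le C\Phi$, \eqref{stripa} follows.

By \eqref{Laplace} the measure $e^{Y-b}\d\nu_\infty$ is a probability measure.
Under it $x$ is Gaussian with mean $\e$ and identity covariance, and $s$ is an independent compound Poisson variable with rate $1/4$ and standard exponential jumps.
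The mean of $Y$ is $b$, and the law of $Y-b$ does not depend on $M$.
So $P_n(y,I\times\R^d)$ is at most $e^{y-y'+bn}$ times the probability that a random walk with steps $Y$ started from $y$ stays in the strip and ends in $I$.
Now \eqref{stripd} follows from Chernoff's bound.

Let $n\le L^2$, so that $bn\le C$.
A centred walk with finite variance stays above $-x$ for $n$ steps with probability at most $C(1+x)n^{-1/2}$~\cite{Koz76}.
We apply this to the first third of the walk and to the time reversal of the last third, each with the nearer boundary.
Given these two parts, the sum over the middle third has to fall in a unit interval, which has probability at most $Cn^{-1/2}$.
This proves \eqref{stripb} for $n\le L^2$.
For larger $n$ we use it for the last $\lfloor L^2\rfloor$ steps and use \eqref{stripa} for the steps before.

For \eqref{stripc} we condition on all height increments $Y_i$.
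The displacement orthogonal to $\e$ remains Gaussian with variance $n$.
The displacement along $\e$ is $\sum_i(Y_i+v+s_i)$ with conditionally independent $s_i$.
If $|Y_i|\le1$, then the conditional law of $s_i$ has mass at least $c$ both at $0$ and on $[2,3]$.
Outside an event of probability $e^{-cn}$ there are at least $cn$ such indices.
Then the Kolmogorov--Rogozin inequality~\cite{Ess68} bounds the conditional probability of any unit interval by $Cn^{-1/2}$.
So the left-hand side of \eqref{stripc} is at most $Cn^{-d/2}P_n(y,I\times\R^d)+e^{y-y'+bn-cn}$, and \eqref{stripb} concludes the proof.
\end{proof}

Summing \eqref{stripb} over unit intervals and over time gives
\begin{equation}\label{square}
\sum_{n\le2t}P_n(\Phi^2)(\ell-1)\le L^{o(1)}e^{2\ell},\qquad\sum_{n\le2t}P_n(\Phi^2\id_{[0,\ell-R]})(\ell-1)\le L^{-\infty}e^{2\ell}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
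\emph{Initial particles.}
The particles of $\B$ whose ancestral cost increments are all at most $1$ form a Yule process of rate $1/4$.
At time $R$ there are fewer than $J$ of them with probability at most $Je^{-R/4}$.
The expected number of those with $\la\e,X_u\ra-S_u\le-2R$ is at most $\exp(-2R+R/2+(e-1)R/4)\le e^{-R}$.
By Proposition~\ref{prop:coupling} with $n=R$, outside an event of probability $L^{-\infty}$ we find $J$ vertices $z_u$ on level $RM$ which are reached with potential at least $-2R-2\varepsilon$ and satisfy $\sum_{u\ne w}\chi(z_u-z_w)\le\varepsilon^{1/2}$.
We condition on such an outcome.
We start the branching random walk from $J$ particles with positions $\bar z_u/\sqrt M$ and height $\ell-1$.

\emph{Embedding into the lattice.}
Each particle uses an independent copy of the coupling of Proposition~\ref{prop:coupling} with $n=1$, so it also has its own environment for one block.
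The step to a child is \emph{regular} if $\mathcal G$ and $\Xi\le J$ hold for the copy of the parent, and if the step has cost at most $R$ and displacement at most $\sqrt R$.
A particle is regular if all its ancestral steps are regular.
From now on $X_u$ and $y_u$ denote the position and height of a particle $u$ of the branching random walk.
Adding up the displacements given by the coupling assigns a vertex $z_u$ to each regular particle, with $\|\bar z_u/\sqrt M-X_u\|\le2t\varepsilon\le1$.
The cluster of $u$ is that of $z_u$ in its own environment within one block.
It contains the vertices of the regular children of $u$.

In each generation we glue the environments of the regular particles by Lemma~\ref{lem:glue}, in decreasing order of height.
This constructs the environment above level $RM$.
A regular particle $u$ is \emph{hit} if its cluster meets that of another regular particle $w$ of the same generation with $y_w\ge y_u$.
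If $u$ is not hit, then the glued environment agrees with its own one on its cluster.

A particle of generation $2t$ is \emph{good} if it is regular, none of its strict ancestors is hit, and its ancestral height is at least $\ell-R$ in some generation $n\in[t,2t]$.
If there is a good particle, then \eqref{coupling} gives
\[
V^*_{R+n}\ge-2R+vn+(1-R)-2\varepsilon(n+1)\ge v(R+n)-4R.
\]
So it is enough to find a good particle.
Let $Z=\sum\Phi(y_u)$ over generation $2t$.
By \eqref{stripa}, $\E Z\ge cJe^\ell$.
Decomposing pairs according to their last common ancestor and using \eqref{Xi}, \eqref{stripa} and \eqref{square}, we see that the variance of $Z$ is at most $JL^{o(1)}e^{2\ell}$.
Hence $\P(Z\le\E Z/2)\le L^{o(1)}/J$.
By Markov's inequality it remains to prove that the particles which are not good contribute at most
\begin{equation}\label{goal}
L^{o(1)}e^\ell
\end{equation}
to $\E Z$.

\emph{Three kinds of atypical particles.}
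The expected contribution of irregular steps to $\Xi$ is $L^{-\infty}$.
For the conditions on $\mathcal G$ and $\Xi$ this follows from the moments of $\Xi$, and for the other two it follows from \eqref{Laplace}.
By \eqref{stripa}, irregular particles contribute $L^{-\infty}e^\ell$ to $\E Z$.

Next we apply Lemma~\ref{lem:test} with the same $v$ to the strip of width $\ell-R$, for which $\rho\le-cRL^{-3}$.
It shows that the particles which stay below $\ell-R$ in the generations $t,\dots,2t$ contribute at most $L^{\O(1)}e^{-cR}e^\ell=L^{-\infty}e^\ell$.

We say that a particle has a \emph{fast descent} if its ancestral height is at least $\ell-R$ in some generation $n$ and at most $R$ in a generation $n+k$ with $1\le k\le L^3/J$.
We use \eqref{stripb} for the first $n$ steps and \eqref{stripa} for the steps after $n+k$.
For the $k$ steps in between we use \eqref{stripd} if $k\le L^2/R$ and \eqref{stripb} otherwise.
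As $\delta\le R+1$ in both zones, these particles contribute at most
\[
JL^{o(1)}e^\ell\sum_{n\le2t}(1+\min(n,L^2))^{-3/2}\cdot\frac{L^3}J\cdot R^{3/2}L^{-3}\le L^{o(1)}e^\ell.
\]

\emph{Particles with a hit ancestor.}
Let $Z'$ be the contribution to $Z$ of the regular particles without a fast descent which have a strict ancestor that is hit.
Given the copies of the coupling used up to the generation of $u$, including this generation, the regular descendants of $u$ contribute at most $JL^{o(1)}\Phi(y_u)$ in expectation, by \eqref{Xi} and \eqref{stripa}.
Therefore
\begin{equation}\label{Zprime}
\E Z'\le JL^{o(1)}\sum_{n<2t}\E\sum_{u,w}\Phi(y_u)\chi(z_u-z_w)
\end{equation}
where $u\ne w$ are regular particles of generation $n$ such that $y_u\le y_w$ and $u$ has no fast descent.
The term $n=0$ is $L^{-\infty}e^\ell$ by the choice of the initial particles.
The same holds for the pairs of siblings, by \eqref{Xi}, \eqref{stripa} and the last bound of Proposition~\ref{prop:coupling}.

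Now let $u$ and $w$ have distinct parents $u'$ and $w'$.
A regular step raises the height by at most $\sqrt R$, so $y_u\le\min(y_{u'},y_{w'})+\sqrt R$ and
\[
\Phi(y_u)\le Ce^{4y_u/3}\le L^{o(1)}e^{2(y_{u'}+y_{w'})/3}.
\]
The regular children of each parent sit at distinct vertices of its cluster, and the two clusters are independent.
Moreover, $\|z_u-z_w\|/\sqrt M\ge\|X_{u'}-X_{w'}\|-2\sqrt R-2$.
By the three bounds of Proposition~\ref{prop:cluster}, the conditional expectation of $\sum\chi(z_u-z_w)$ over these children is at most $L^{o(1)}N^{-1}e^{-\|X_{u'}-X_{w'}\|}$.
Renaming the parents, we obtain from \eqref{Zprime} that
\begin{equation}\label{Sigma}
\E Z'\le L^{-\infty}e^\ell+\frac{JL^{o(1)}}N\,\Sigma,\qquad\Sigma=\sum_{n<2t}\E\sum_{u\ne w}e^{2(y_u+y_w)/3-\|X_u-X_w\|}
\end{equation}
where the inner sum is now over all pairs in generation $n$ in which $u$ has no fast descent.

The \emph{age} of such a pair is the number of generations back to the last common ancestor, or $n$ if there is none.
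Suppose that the age is at most $L^3/J$.
As $u$ has no fast descent, either $y_u>R$ or there is a last common ancestor and its height is below $\ell-R$.
By \eqref{stripb}, the integral of $e^{2y'/3}$ against $P_k(y,\cdot)$ is at most $L^{o(1)}\Phi(y)$, and the part $y'>R$ is at most $L^{-\infty}\Phi(y)$.
Together with \eqref{Xi} and \eqref{square}, this shows that these pairs contribute $L^{-\infty}e^{2\ell}$ to $\Sigma$.

For the older pairs we use that for $L^3/J-1\le k\le2t$, $k\ge0$ and any $x\in\R^d$,
\begin{align*}
\int e^{2y'/3}\,P_k(y,\d y'\d x')&\le L^{o(1)}(J/L)^3\,\Phi(y),\\
\int e^{2y'/3-\|x'-x\|}\,P_k(y,\d y'\d x')&\le L^{o(1)}(J/L)^{3+3d/2}\,\Phi(y).
\end{align*}
If $J\le L/2$, then $k\ge L^2$ and these follow from \eqref{stripb} and \eqref{stripc}.
If $J>L/2$, then \eqref{stripb} alone is enough.
We apply the two bounds to the two lines of descent after their separation.
We sum over the last common ancestor by \eqref{Xi} and \eqref{square}, or over the pair of initial particles, and then over $n<2t$.
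This gives
\[
\Sigma\le L^{o(1)}\,t\,J^2e^{2\ell}(J/L)^{6+3d/2}\le L^{o(1)}J^{8+3d/2}L^{-3-3d/2}e^{2\ell}.
\]
By the choice of $\ell$ we have $e^\ell\asymp NL^{3+3d/2}J^{-9-3d/2}$.
Hence \eqref{Sigma} yields $\E Z'\le L^{o(1)}e^\ell$, which completes the proof of the bound \eqref{goal}.
\end{proof}

\section{Width and fluctuations of the cluster}
\label{s:cluster}

\begin{proof}[Proof of Corollary~\ref{cor:width}]
Let $\gamma$, $N$ and $L$ be evaluated at $\sqrt n$, and let $M_0=(n/(16A\gamma r))^{1/2}$.
For $M\in[M_0/4,4M_0]$ we have $\gamma(M)=\gamma(1+\O(L/N))$ and $L(M)=L+\O(1)$.
The right-hand side of \eqref{width} equals $n\vartheta(1+o(L^{-3}\log L))$ where
\begin{equation}\label{vartheta}
\vartheta=\min_M\Big(\frac{4A\gamma r}nM^{3/2}+v_LM^{-1/2}\Big)=\Big(\frac{16A\gamma r}n\Big)^{1/4}\Big(1-\frac{\pi^2}{L^2}\Big)^{3/4}.
\end{equation}
The minimum is attained at $M=(1+o(1))M_0$.

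For the upper bound let $M$ be the integer part of the minimizer.
We extend a path which attains $H(n,r)$ by free steps to a whole number of blocks, which changes its potential by a tight random variable.
By Proposition~\ref{prop:upper} and Markov's inequality, with probability tending to one
\[
H(n,r)/\sqrt M-\beta r\le(v_L+CL^{-3})n/M+2L.
\]
This gives $H(n,r)\le n\vartheta(1+CL^{-3})$.

For the lower bound let $n_0=\lceil L^9M_0\rceil$ and $r'=(1-L^{-4})r/n$.
We minimize the function $(r'+\Lambda_{n_0}(\lambda\e))/\lambda$ over $\lambda=1/(\beta\sqrt M)$ with real $M\in[M_0/4,4M_0]$.
By \eqref{Lambdaasymp} and \eqref{vartheta}, the minimum $\vartheta'=\vartheta(1+o(L^{-3}\log L))$ is attained at an interior point $\lambda$.
So $\vartheta'$ is a subgradient of the convex function $\Lambda_{n_0}(\,\cdot\,\e)$ at $\lambda$.
The one-sided derivatives of this function are the expectations of the smallest and the largest value of $\la\e,\bar z\ra/n_0$ among the maximizers $z$ in the definition of $\Lambda_{n_0}(\lambda\e)$.
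Hence a randomized choice of maximizer satisfies
\[
\E\la\e,\bar z\ra=n_0\vartheta',\qquad\E T(z)=n_0\big(\lambda\vartheta'-\Lambda_{n_0}(\lambda\e)\big)=n_0r'.
\]

Let $x$ and $s$ be the rescaled displacement and the cost of this maximizer, and let $x_0$ be the rescaled displacement of the free path.
By optimality $s\le\|x\|+\|x_0\|$.
Using \eqref{expansion1} on $\O(L^9)$ pieces of length at most $cM$, we get $\E e^{\|x\|-\|x_0\|}\le\E e^{2\|x\|-s}\le e^{CL^9}$.
So $x$ and $s$ have second moments at most $CL^{18}$.
We concatenate $\lfloor n/n_0\rfloor\ge n^{1/3}$ independent such segments and complete the path by free steps.
By Chebyshev's inequality, with probability tending to one its weight is at most $r$ and its displacement along $\e$ is at least $n\vartheta'(1-L^{-4})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fluct}]
We put $M=n$ and use Proposition~\ref{prop:coupling} for one block.
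Let $\mathcal U$ be the set of particles with $S_u\le R$.
By Proposition~\ref{prop:Laplace},
\[
\E\sum_{|z|=n}e^{-\beta T(z)}\le e^{1/4}+o(1),\qquad\E\Big[\id_{\mathcal G}\sum_{u\in\mathcal U}e^{-S_u-\varepsilon}\Big]\to e^{1/4}.
\]
On $\mathcal G$ the vertices $z_u$ are distinct, so the difference of the two sums is
\[
\sum_{u\in\mathcal U}\big(e^{-\beta T(z_u)}-e^{-S_u-\varepsilon}\big)+\sum_{z\notin\{z_u:\,u\in\mathcal U\}}e^{-\beta T(z)}.
\]
All its terms are non-negative by \eqref{coupling}, and it tends to zero in probability.
Thus with probability tending to one every vertex of cost at most $s$ is one of the $z_u$.
Moreover, $\beta T(z_u)-S_u\to0$ in probability, uniformly over the particles for which one of the two costs is at most $s$.
Almost surely no particle has cost exactly $s$.
Together with \eqref{coupling} this proves the convergence of the point processes.
Hence the rescaled height converges to $H_s=\max\{\la\e,X_u\ra:S_u\le s\}$.

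Let $1-w(t,h,s)$ be the probability that at time $t$ no particle with $S_u\le s$ has $\la\e,X_u\ra>h$.
A birth with increment $r\le s$ replaces $1-w(t,h,s)$ by $(1-w(t,h,s))(1-w(t,h,s-r))$, and larger increments have no effect.
Conditioning on the first birth with increment at most $s$ gives the mild form of \eqref{PDE}.
Uniqueness follows from Gronwall's inequality.
\end{proof}

\end{document}
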